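\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Converting entanglement into mixture at optimal cost: tensor networks with an error bound for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a quench, the entanglement between distant quasiparticles can be replaced by mixture to stop the bond dimension $D$ of a tensor network from growing. The evidence that local observables survive this replacement has been numerical. We prove that they do in every translation-invariant, finite-range quadratic fermion chain. Alternating evolution, mixing and compression, we obtain a purified matrix product state whose $\ell$-site observables stay within $\epsilon$ of the exact ones at all later times, with $\ln D=O(\ell+\ln\epsilon^{-1})$ independent of time. For entangling quenches from product states this scaling is optimal among all positive matrix product operators, Gaussian or not. Without positivity, a power of $\ln\epsilon^{-1}$ suffices for $D$ at fixed $\ell$. In the Ising chain, the discarded coherences also remain hidden from arbitrary interactions switched on in a finite region.
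\end{abstract}

\maketitle

A closed many-body system can relax locally while its wave function becomes ever more complex. How much of that wave function has to be stored in order to follow the relaxation is a basic question for classical simulation.

Matrix product states (MPS) describe weakly entangled chains with few parameters~\cite{FNW}. A global quench, however, typically makes the entanglement grow linearly in time~\cite{CC}, and the bond dimension of an accurate MPS then grows exponentially~\cite{SWVC}. Many methods try to pass this barrier by keeping only what local observables need~\cite{DMT,DAOE,LITE,Bhateja,Sweeps}. Surace, Piani and Tagliacozzo proposed to exchange entanglement for mixture, and tested the idea by cutting off free-fermion correlations at a fixed distance, a step that need not preserve positivity~\cite{SPT}. Fr\'{\i}as-P\'erez, Tagliacozzo and Ba\~nuls turned it into a tensor network (TN) algorithm that finds fast entangled pairs and replaces each by the product of its marginals~\cite{FTB}. In their simulations of Ising chains the bond dimension saturates and the magnetization stays accurate.

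Neither work bounds the error. A truncation changes the global state, and the change is then evolved for an unlimited time, so accuracy at the moment of truncation does not imply accuracy later. Existing rigorous results concern local approximations at one instant~\cite{Huang,DB}, or have a cost that grows with time~\cite{Osborne,AC,Mackay}. For free fermions, Heisenberg evolution~\cite{Hartmann} and transverse contraction~\cite{Lerose,Giudice} are efficient, but they do not supply a state of the chain that can be evolved further.

Here we give a version of the mixing algorithm whose error is bounded uniformly in time, and we determine the bond dimension that any such algorithm needs. The results cover the integrable quenches of Ref.~\cite{FTB}, and more generally quadratic chains with any number of bands, gapped or critical. They do not cover interactions that extend over the whole chain. All proofs are in the Supplemental Material (SM).

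\paragraph{Quenches and faithful states.}
Each site $x\in\mathbb Z$ carries $\nu$ fermionic modes, that is, $\nu$ qubits under a Jordan--Wigner transformation, with Majorana operators $\gamma_i$, $i=(x,\mu)$, $\mu=1,\dots,2\nu$. The Hamiltonian is $H=\frac{i}{4}\sum_{ij}A_{ij}\gamma_i\gamma_j$, where $A$ is real, antisymmetric, translation invariant and of finite range. The initial state $\rho_0$ is translation invariant and Gaussian, with exponentially decaying correlations. We write $\rho_t$ for the evolved state and $O(s)=e^{iHs}Oe^{-iHs}$. The letters $c$ and $C$ denote positive constants that depend only on $H$ and $\rho_0$ and may change from line to line.

We call a state $\tilde\rho$ \emph{$(\ell,\epsilon)$-faithful at time $t$} if
\beq
\big|\ev{O(s)}_{\tilde\rho}-\ev{O(s)}_{\rho_t}\big|\le\epsilon\|O\|\quad\text{for all } s\ge0
\label{eq:faithful}
\eeq
and all $O$ supported on $\ell$ consecutive sites. A faithful state can thus replace $\rho_t$ for the whole rest of the simulation.

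\paragraph{Separating fast and slow pairs.}
A Gaussian state is fixed by its covariance $\Gamma_{ij}=\ev{\gamma_i\gamma_j}-\delta_{ij}$. Its blocks are $\Gamma_{x,y}=\int\frac{dk}{2\pi}e^{ik(x-y)}\Gamma(k)$. The $2\nu\times2\nu$ symbol $\Gamma(k)$ describes a state exactly when it is \emph{admissible}:
\beq
\Gamma(k)=\Gamma(k)^\dagger=-\overline{\Gamma(-k)},\qquad\|\Gamma(k)\|\le1 .
\eeq
Let $h(k)=\sum_a\omega_a(k)P_a(k)$ be the decomposition of the symbol of $iA$ into distinct analytic bands, and let $\Delta_{ab}=\omega_a-\omega_b$. The evolution $\cU_t\Gamma=e^{-iht}\Gamma e^{iht}$ gives
\beq
\Gamma_t=\cU_t\Gamma_0=\sum_{ab}e^{-it\Delta_{ab}}P_a\Gamma_0P_b .
\label{eq:evol}
\eeq
The term $(a,b)$ at momentum $k$ describes a pair of quasiparticles whose distance grows as $t|\Delta_{ab}'(k)|$.

We call a pair of bands \emph{parallel} if $\Delta'_{ab}\equiv0$, which includes $a=b$. A momentum $q$ at which $\Delta'_{ab}$ vanishes for a non-parallel pair is a \emph{slow point}. We denote by $p_{ab}(q)$ the order of the zero, with $p_{ab}=0$ if there is none and $p_{ab}=\infty$ for parallel pairs. An integer $p_*\ge1$ bounds all finite orders.

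Our main example is the Ising quench of Ref.~\cite{FTB},
\beq
H=-\sum_x\left(\sigma^z_x\sigma^z_{x+1}+g\sigma^x_x\right),\qquad g\ne0,
\label{eq:ising}
\eeq
from the state with all $\sigma^x_x=1$. It has $\nu=1$ and two bands with energies $\pm2|g-e^{ik}|$. Its slow points lie in $\{0,\pi\}$ modulo $2\pi$, and $p_*=1$.

Pairs near a slow point separate arbitrarily slowly and cause power-law tails in local observables. They cannot all be mixed at an early time, and a fixed window of retained momenta would let the entanglement grow again. The window therefore has to shrink.

\paragraph{Mixing the fast pairs.}
We fix an integer $N\ge2$, which controls the accuracy, and set $\theta=2^{p_*+1}$. The mixing times and the window radii are
\beq
t_j=KN\theta^j,\qquad r_{j,p}=r_*\theta^{-j/(p+1)},
\label{eq:schedule}
\eeq
for $0\le j\le N$. The integer $K$ and the radius $r_*$ do not depend on $N$. In the Ising chain, the time is multiplied by four and the window is halved from one step to the next.

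The $j$th mixing step is
\beq
\cM_j\Gamma=\sum_{ab}M^j_{ab}\,P_a\Gamma P_b .
\eeq
For parallel pairs $M^j_{ab}=1$. For the others, $M^{-1}_{ab}=1$, $M^N_{ab}=0$, and in between
\beq
M^j_{ab}(k)=\sum_{q:\,p_{ab}(q)\ge1}\chi\!\left(\frac{k-q}{r_{j,p_{ab}(q)}}\right).
\label{eq:mask}
\eeq
The cutoff $\chi$ equals one on $[-1,1]$, vanishes outside $[-2,2]$, and has $N$ controlled derivatives (see the SM).

Away from the windows, $\cM_j$ replaces each pair by the product of its marginals, as in Ref.~\cite{FTB}. At every momentum it is an average of such replacements, so it preserves positivity. It also leaves all quasiparticle occupations unchanged.

\paragraph{From the mixed state to a TN algorithm.}
Let $j(t)$ be the last index with $t_j\le t$, with $j(t)=-1$ for $t<t_0$. The mixed symbol $\cM_{j(t)}\Gamma_t$ still contains correlations whose range grows with $t$. However, the phase $t\Delta_{ab}$ varies by only $O(N)$ across each window. A M\"obius map that magnifies the window then turns the symbol into a function with $O(N)$ relevant Fourier modes.

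This leads to convex sets $\cC_j$ of admissible rational symbols, with a prescribed denominator and degree $O(N)$. Each symbol in $\cC_j$ yields a uniform, locally purified MPS with $\ln D=O(N)$. Let $\Pi_j$ be the nearest-point projection onto $\cC_j$ in the norm $\|\Gamma\|_{L^2}^2=\int\frac{dk}{2\pi}\tr\Gamma^\dagger\Gamma$. It is a convex problem in $O(N)$ variables.

The algorithm starts from $\tilde\Gamma_0=\Pi_{-1}\Gamma_0$. For integer $n\le t_N$ it iterates
\beq
\tilde\Gamma_n=\Pi_{j(n)}\,\cM^{(n)}\,\cU_1\tilde\Gamma_{n-1},
\label{eq:alg}
\eeq
where $\cM^{(n)}=\cM_j$ if $n=t_j$, and $\cM^{(n)}$ is the identity otherwise. At any other time it outputs $\tilde\Gamma_t=\Pi_{j(t)}\cU_{t-n}\tilde\Gamma_n$, with $n=\min(\lfloor t\rfloor,t_N)$. Each step acts only on the current compressed state. We denote by $\tilde\rho_t$ the Gaussian state with symbol $\tilde\Gamma_t$.

\paragraph{Accuracy at all times.}
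Our first result is that the truncation errors stay small forever.

\begin{theorem}\label{thm:upper}
For every $\ell\ge1$ and $0<\epsilon<1$ there is $N\le C(\ell+\ln\epsilon^{-1})$ such that, for all $t\ge0$, the state $\tilde\rho_t$ is $(\ell,\epsilon)$-faithful at time $t$. It is a uniform, locally purified MPS with purification dimension $2^\nu$ per site and
\beq
\ln D\le C(\ell+\ln\epsilon^{-1}).
\eeq
\end{theorem}

At fixed $\ell$, the error therefore falls as a power of $D$, uniformly in time. The discarded coherences have no stationary phase and contribute $O(2^{-N})$ to local correlations at any later time. The compression errors at most add up, because none of the three maps in~\eqref{eq:alg} expands distances.

When the two partners of each pair move in opposite directions, the mixed state also withstands a loss of integrability in a finite region.

\begin{theorem}\label{thm:probe}
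Suppose that $h(k)^2$ is a multiple of the identity, as for~\eqref{eq:ising}. Evolve $\rho_t$ and $\tilde\rho_t$ for a further time $S$ with $H+V_s$, where $V_s$ is any piecewise continuous, parity-even Hamiltonian on a window $X$ of $\ell$ sites. The two resulting states on $X$ differ in trace norm by at most
\beq
\epsilon\Big(1+2\int_0^S\|V_s\|\,ds\Big)^2 .
\eeq
\end{theorem}

The perturbation need not be weak or quadratic. A bond dimension polynomial in $S$, and independent of $t$, protects the simulation against it.

\paragraph{The height of the barrier.}
We next ask whether a better choice of the mixed state could lower the cost. We measure entanglement by the logarithmic negativity $E_{\mathcal N}=\ln\|\tilde\rho_{LR}^{\,T_R}\|_1$ of two adjacent intervals~\cite{VW}.

\begin{theorem}\label{thm:lower}
Let $\rho_0$ also be a pure product state, with $P_a\Gamma_0P_b\not\equiv0$ for some non-parallel pair. There is $\epsilon_0>0$ such that for all $\ell\ge1$ and $\epsilon\le\epsilon_0$ the following holds at some time $t\le C(\ell+\ln\epsilon^{-1})$. Every state that is $(\ell,\epsilon)$-faithful at $t$ has, across each cut, two adjacent intervals with
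\beq
E_{\mathcal N}\ge c(\ell+\ln\epsilon^{-1})-C .
\eeq
If the state is a matrix product operator (MPO) of bond dimension $D$, then $\ln D$ obeys the same bound.
\end{theorem}

The faithful state need not be Gaussian or translation invariant. The hypothesis holds for~\eqref{eq:ising}, where $h(k)$ commutes with $\Gamma_0$ only if $\sin k=0$. A purification of bond dimension $D$ is an MPO of bond dimension at most $D^2$. Theorems~\ref{thm:upper} and~\ref{thm:lower} thus show that the least bond dimension sufficient for all times obeys
\beq
\ln D=\Theta(\ell+\ln\epsilon^{-1})
\label{eq:theta}
\eeq
as $\ell+\ln\epsilon^{-1}$ grows.

The dependence on $\epsilon$ comes from analyticity in time. A state that predicts the future of single-site observables to accuracy $\epsilon$ also reproduces their past, over a time of order $\ln\epsilon^{-1}$. Up to that time it must evolve backwards into the initial product state, locally and to high accuracy. It therefore still contains the entanglement generated by the quench.

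\paragraph{The price of positivity.}
Some truncation schemes, such as that of Ref.~\cite{DMT}, do not enforce positivity. For the present task this changes the cost exponentially.

\begin{theorem}\label{thm:signed}
In the setting of Theorem~\ref{thm:upper}, for every $t\ge0$ there is a uniform, Hermitian, normalized MPO, not necessarily positive, that satisfies~\eqref{eq:faithful} with
\beq
D\le\big[C(\ell+\ln\epsilon^{-1})\big]^{2\nu\ell}.
\eeq
\end{theorem}

Single-site observables in the Ising quench thus need only $D=O(\ln^2\epsilon^{-1})$, while every positive MPO needs $D\ge c\,\epsilon^{-c}$ at some time. The separation of Ref.~\cite{Cuevas} is between two representations of one positive operator. Here the cost is due to positivity itself.

\paragraph{Discussion.}
For quadratic chains, converting long-range entanglement into mixture is a controlled approximation for all times. Equation~\eqref{eq:theta} gives its optimal cost. The saturation of the bond dimension seen in the integrable simulations of Ref.~\cite{FTB} can be achieved at any accuracy, but the saturation value must grow as a power of $1/\epsilon$.

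Our iteration acts on covariance symbols and uses the band structure. It does not establish the convergence of the variational procedure of Ref.~\cite{FTB}, and we have not optimized the constants or tested it numerically. The exact exponents in~\eqref{eq:theta} remain to be found. The main open case is an interaction acting throughout the chain, where collisions can bring separated partners back together.

\begin{thebibliography}{99}
\bibitem{FNW} M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. \textbf{144}, 443 (1992).
\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010.
\bibitem{SWVC} N. Schuch, M. M. Wolf, K. G. H. Vollbrecht, and J. I. Cirac, New J. Phys. \textbf{10}, 033032 (2008).
\bibitem{DMT} C. D. White, M. Zaletel, R. S. K. Mong, and G. Refael, Phys. Rev. B \textbf{97}, 035127 (2018).
\bibitem{DAOE} T. Rakovszky, C. W. von Keyserlingk, and F. Pollmann, Phys. Rev. B \textbf{105}, 075131 (2022).
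\bibitem{LITE} T. Klein Kvorning, L. Herviou, and J. H. Bardarson, SciPost Phys. \textbf{13}, 080 (2022).
\bibitem{Bhateja} M. Bhateja, J. B. Rigo, and M. Schmitt, arXiv:2606.11392.
\bibitem{Sweeps} S. Carignano, J. De Nardis, and L. Tagliacozzo, arXiv:2612.02594.
\bibitem{SPT} J. Surace, M. Piani, and L. Tagliacozzo, Phys. Rev. B \textbf{99}, 235115 (2019).
\bibitem{FTB} M. Fr\'{\i}as-P\'erez, L. Tagliacozzo, and M. C. Ba\~nuls, Phys. Rev. Lett. \textbf{132}, 100402 (2024); arXiv:2308.04291.
\bibitem{Huang} Y. Huang, arXiv:1903.10048.
\bibitem{DB} A. M. Dalzell and F. G. S. L. Brand\~ao, Quantum \textbf{3}, 187 (2019).
\bibitem{Osborne} T. J. Osborne, Phys. Rev. Lett. \textbf{97}, 157202 (2006).
\bibitem{AC} \'A. M. Alhambra and J. I. Cirac, PRX Quantum \textbf{2}, 040331 (2021).
\bibitem{Mackay} H. Mackay, D. Kim, T. V. Vu, and T. Kuwahara, arXiv:2609.27497.
\bibitem{Hartmann} M. J. Hartmann, J. Prior, S. R. Clark, and M. B. Plenio, Phys. Rev. Lett. \textbf{102}, 057202 (2009).
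\bibitem{Lerose} A. Lerose, M. Sonner, and D. A. Abanin, arXiv:2104.07607.
\bibitem{Giudice} G. Giudice \emph{et al.}, arXiv:2112.14264.
\bibitem{VW} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{Cuevas} G. De las Cuevas, N. Schuch, D. P\'erez-Garc\'{\i}a, and J. I. Cirac, New J. Phys. \textbf{15}, 123021 (2013).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chap. II, Sec. 6.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1990), Secs. 1.3 and 1.4.
\bibitem{Kraus} C. V. Kraus, N. Schuch, F. Verstraete, and J. I. Cirac, Phys. Rev. A \textbf{81}, 052338 (2010).
\bibitem{FRC} A. Franco-Rubio and J. I. Cirac, arXiv:2204.02478.
\bibitem{CT} J. I. Cirac and R. Trivedi, arXiv:2611.17936.
\bibitem{DR} M. A. Dritschel and J. Rovnyak, \emph{The operator Fej\'er--Riesz theorem}, arXiv:0903.3639.
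\bibitem{Bittel} L. Bittel, A. A. Mele, J. Eisert, and L. Leone, arXiv:2409.17953.
\bibitem{Mascherpa} F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. \textbf{118}, 100401 (2017).
\bibitem{EEZ} J. Eisert, V. Eisler, and Z. Zimbor\'as, arXiv:1611.08007.
\bibitem{MG} R. Matsuda and Z. Gong, arXiv:2507.20947.
\bibitem{EZ} V. Eisler and Z. Zimbor\'as, New J. Phys. \textbf{17}, 053048 (2015).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Sec. 4.3.
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\thesection}{S\Roman{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Construction of the algorithm}

In this section we specify the ingredients of the iteration~\eqref{eq:alg} and establish their properties. The constants are chosen in the order $r_*$, $K$, and then the degree of the rational symbols. None of them depends on $N$, $j$ or $t$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

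\subsection{Bands and masks}

By Rellich's theorem~\cite{Kato}, the analytic Hermitian family $h(k)$ has distinct eigenvalue functions $\omega_1,\dots,\omega_m$ and mutually orthogonal projectors $P_1,\dots,P_m$ that are analytic on the whole real line, also at crossings. The shift $k\to k+2\pi$ permutes the labels. All these functions thus have period $2\pi\,m!$ and extend holomorphically to a strip. The symbol $\Gamma_0$ extends to a strip because its correlations decay exponentially. Since $h(-k)=-\overline{h(k)}$, the map $(\omega_a(k),P_a(k))\to(-\omega_a(-k),\overline{P_a(-k)})$ also permutes the bands.

It follows that the slow points form a finite set $\cK$ modulo $2\pi$, symmetric under $q\to-q$. We choose $r_*\le1/10$ so that the complex discs $|k-q|\le8r_*$ around the slow points are disjoint and lie inside the strip, and so that in each of them
\beq
c|k-q|^{p}\le|\Delta_{ab}'(k)|\le C|k-q|^{p},\qquad p=p_{ab}(q),
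\label{eq:order}
\eeq
for all non-parallel pairs. The schedule~\eqref{eq:schedule} gives, for $1\le p\le p_*$,
\beq
t_j\,r_{j,p}^{\,p+1}=KNr_*^{p+1},\qquad 2r_{j,p}\le r_{j-1,p}\le\theta r_{j,p},\qquad r_{j,p}\le2^{-j}r_* .
\label{eq:radii}
\eeq

We use a standard cutoff of Ehrenpreis type~\cite{Hormander}. Let $\chi$ be the indicator function of $[-3/2,3/2]$ convolved with $2N$ uniform probability densities on $[-1/(4N),1/(4N)]$. Then $\chi$ is even and non-increasing on $[0,\infty)$, equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Placing each derivative on a different factor gives $|\chi^{(n)}|\le(4N)^n$ for $n\le N$.

\begin{lemma}\label{lem:mix}
The map $\cM_j$ preserves admissibility, is a contraction in $L^2$, and commutes with $\cU_t$. Moreover $\cM_j\cM_{j-1}=\cM_j$.
\end{lemma}

\begin{proof}
The masks respect both permutations of the bands. Hence $\cM_j$ preserves $2\pi$-periodicity and the condition $\Gamma(k)=-\overline{\Gamma(-k)}$.

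Fix $k$ and $u\in(0,1)$. We claim that $M^j_{ab}(k)>u$ is an equivalence relation on the bands. If $0\le j<N$ and $k$ is within $2r_*$ of a slow point $q$, then $M^j_{ab}(k)$ is a non-decreasing function of $p_{ab}(q)$, equal to one at $p=\infty$. This holds because $r_{j,p}$ is non-decreasing in $p$. The claim then follows from
\[
p_{ac}(q)\ge\min\{p_{ab}(q),p_{bc}(q)\},
\]
a consequence of $\Delta_{ac}=\Delta_{ab}+\Delta_{bc}$. In the remaining cases the relation either holds for all pairs or means that the bands are parallel.

Let $P_{\mathcal B}=\sum_{a\in\mathcal B}P_a$ for each equivalence class $\mathcal B$. Then
\[
(\cM_j\Gamma)(k)=\int_0^1du\sum_{\mathcal B}P_{\mathcal B}\Gamma(k)P_{\mathcal B}.
\]
This average of pinchings preserves Hermiticity and contracts both $\|\cdot\|$ and $\|\cdot\|_2$. The maps $\cM_j$ and $\cU_t$ commute because both multiply the blocks $P_a\Gamma P_b$ by scalars. Finally, $M^{j-1}_{ab}=1$ on the support of $M^j_{ab}$, by~\eqref{eq:radii}.
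\end{proof}

\subsection{A bound on repeated derivatives}

For a scale $d>0$ and a scalar or matrix function $f$, define at each point
\[
|f|_{d}=\sum_{n=0}^N\frac{d^n}{n!}\|f^{(n)}\| .
\]
This quantity is submultiplicative, by the Leibniz rule. If $f$ is holomorphic and bounded by $B$ in the disc of radius $2d$ around the point, Cauchy's estimate gives $|f|_d\le2B$. We also have $|\chi((k-q)/r)|_d\le e^{4Nd/r}$ and $|e^{ikx}|_d\le e^{d|x|}$.

If the sum is cut at order $n\le N$ for $f$ and at order $n-1$ for $f'$, the second sum is at most $N/d$ times the first. Alternating this fact with submultiplicativity gives, for any scalar function $v$,
\beq
\|(v\,\partial_k)^Nf\|,\ \|(\partial_k\,v)^Nf\|\ \le\ \Big(\frac{N|v|_d}{d}\Big)^N|f|_d .
\label{eq:jet}
\eeq

\subsection{The discarded coherences do not return}

\begin{lemma}\label{lem:backflow}
For a sufficiently large integer $K$, all $0\le j\le N$, all $\tau\ge t_j$ and all $|x-y|\le N$,
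\beq
\big\|(\Gamma_\tau-\cM_j\Gamma_\tau)_{x,y}\big\|\le C\,2^{-N}.
\eeq
\end{lemma}

\begin{proof}
Only non-parallel pairs contribute, and we treat them one at a time. Write $1-M^j_{ab}=\sum_{l=0}^j(M^{l-1}_{ab}-M^l_{ab})$. The term $l$ is the average, over the period $2\pi\,m!$, of
\[
f_l\,e^{-i\tau\Delta_{ab}},\qquad f_l=(M^{l-1}_{ab}-M^l_{ab})\,e^{ik(x-y)}P_a\Gamma_0P_b .
\]
In this proof the constants do not depend on $K$.

Let $1\le l\le N-1$. Then $f_l$ is a sum of a bounded number of pieces per period, one for each zero $q$ of $\Delta'_{ab}$. Put $p=p_{ab}(q)$ and $r=r_{l,p}$. The piece is supported on $r\le|k-q|\le2r_{l-1,p}\le2\theta r$. With $d=r/4$, Eq.~\eqref{eq:order} gives $|1/\Delta'_{ab}|_d\le Cr^{-p}$ on this support, and $|f_l|_d\le C^N$. We integrate by parts $N$ times and use~\eqref{eq:jet} with $v=1/\Delta'_{ab}$. The piece contributes at most
\[
Cr\Big(\frac{CN}{\tau r^{p+1}}\Big)^N\le Cr\Big(\frac CK\Big)^N ,
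\]
where we used $\tau\ge t_l$ and~\eqref{eq:radii}. The radii $r_{l,p}$ sum over $l$ to at most $2r_*$.

For $l=0$, the function $f_0$ is periodic and is supported at distance at least $r_*$ from the real zeros of $\Delta'_{ab}$. The same argument with a constant $d$ gives $C(CN/\tau)^N\le C(C/K)^N$.

For $l=N$, the function $f_N$ is bounded by one, and its support has measure at most $C2^{-N}$ per period. The lemma follows on choosing $K$ so that $C/K\le1/2$.
\end{proof}

\subsection{Rational approximation of the slow part}

Given an integer $n_0$, set $n_1=(1+p_*|\cK|)\,n_0$. Let $Q_{-1}=Q_N=1$, and for $0\le j<N$ let
\beq
Q_j(z)=\prod_{q\in\cK}\prod_{p=1}^{p_*}\big(1-\beta_{j,p}\,e^{-iq}z\big)^{n_0},\qquad\beta_{j,p}=\frac{1-r_{j,p}}{1+r_{j,p}} .
\eeq
This polynomial has real coefficients, degree at most $n_1$, and no zeros in the closed unit disc. We define $\cC_j$ as the set of admissible symbols
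\beq
\Gamma(k)=\frac{Y(k)}{|Q_j(e^{ik})|^2},
\label{eq:rational}
\eeq
where $Y$ is a matrix trigonometric polynomial of degree at most $n_1$. The set $\cC_j$ is convex and compact.

\begin{lemma}\label{lem:rational}
For each $\Lambda\ge1$ there is an integer $C_\Lambda$ such that, with $n_0=C_\Lambda N$, the $L^2$ distance from $\cM_{j(t)}\Gamma_t$ to $\cC_{j(t)}$ is at most $\Lambda^{-N}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $j=j(t)$. We first approximate in the supremum norm, without imposing admissibility.

If $j=-1$, then $t<KN$, and $e^{-iht}\Gamma_0e^{iht}$ is bounded by $C^N$ in a fixed strip. Cutting its Fourier series at degree $n_0$ leaves an error of at most $C^Ne^{-cn_0}$.

If $j\ge0$, we decompose
\[
\cM_j\Gamma_t=\Gamma_t^{\parallel}+\sum_{q\in\cK}\sum_{p=1}^{p_*}f_{q,p},\qquad
f_{q,p}(k)=\chi\Big(\frac{k-q}{r_{j,p}}\Big)\sum_{a,b:\,p_{ab}(q)=p}e^{-it\Delta_{ab}}P_a\Gamma_0P_b .
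\]
Each $f_{q,p}$ is viewed as a function on the circle supported near $q$, and these terms are absent for $j=N$. The part $\Gamma^\parallel_t$ collects the parallel pairs in~\eqref{eq:evol}. It is $2\pi$-periodic, and its phases are real constants. It is therefore bounded in a fixed strip uniformly in $t$, and its Fourier truncation has error $Ce^{-cn_0}$.

Consider one term $f=f_{q,p}$, with $r=r_{j,p}$ and $\beta=\beta_{j,p}$. For complex $|k-q|\le4r$, Eqs.~\eqref{eq:order} and~\eqref{eq:radii}, together with $t<\theta t_j$, give
\[
t\,|\Delta_{ab}(k)-\Delta_{ab}(q)|\le C\,t\,r^{p+1}\le CN .
\]
Since $\Delta_{ab}(q)$ is real, $|f|_r\le C^N$ on the support of $f$.

Now change the variable on the circle by $\tan\frac{k-q}{2}=r\tan\frac{\varphi}{2}$. With $\zeta=e^{i(k-q)}$ this means
\[
e^{i\varphi}=\frac{\zeta-\beta}{1-\beta\zeta},\qquad
\partial_\varphi=v\,\partial_k,\qquad v=r\cos^2\frac{k-q}{2}+\frac1r\sin^2\frac{k-q}{2}.
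\]
On the support of $f$ we have $|v|_r\le Cr$, so~\eqref{eq:jet} gives $\|\partial_\varphi^Nf\|\le(CN)^N$. The $n$th Fourier coefficient of $f$ in $\varphi$ is then at most $(CN/|n|)^N$. As $N\ge2$, cutting this series at $|n|\le n_0$ leaves an error of at most
\[
2\sum_{n>n_0}(CN/n)^N\le4C_\Lambda\,(C/C_\Lambda)^N .
\]
The truncated series is a trigonometric polynomial in $k$ of degree at most $n_0$, divided by $|1-\beta\zeta|^{2n_0}$.

Bringing all terms to a common denominator gives a function of the form~\eqref{eq:rational}. Its error $\delta_0$ can be made smaller than $\Lambda^{-N}/(2\sqrt{2\nu})$ for all $N\ge2$ by taking $C_\Lambda$ large. We average this function with its adjoint, and average the result with its image under $\Gamma(k)\to-\overline{\Gamma(-k)}$. Both operations preserve the form~\eqref{eq:rational}. Neither increases the error, because the target is admissible by Lemma~\ref{lem:mix}. Dividing by $1+\delta_0$ then gives an element of $\cC_j$ with error at most $2\delta_0$ in the supremum norm, and at most $\Lambda^{-N}$ in $L^2$.
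\end{proof}

\subsection{From a rational symbol to a purification}

The link between rational symbols and Gaussian MPS is well known~\cite{Kraus,FRC,CT}. We derive the form we need, for mixed states and with a bounded purification index. We use the matrix Fej\'er--Riesz theorem~\cite{DR}: a positive semidefinite matrix trigonometric polynomial of degree at most $n_1$ equals $B(e^{-ik})B(e^{-ik})^\dagger$ for a square matrix polynomial $B$ of degree at most $n_1$.

\begin{lemma}\label{lem:purif}
The Gaussian state of any $\Gamma\in\cC_j$ is a uniform, locally purified MPS with $D\le2^{\nu n_1}$ and purification dimension $2^\nu$.
\end{lemma}

\begin{proof}
Write $Q=Q_j$, and note that $|Q(e^{ik})|=|Q(e^{-ik})|$. Factorizing $|Q|^2+Y\ge0$ gives
\[
1+\Gamma(k)=F(k)F(k)^\dagger,\qquad F(k)=\frac{B(e^{-ik})}{Q(e^{-ik})}=\sum_{n\ge0}F_ne^{-ikn}.
\]
Take $2\nu$ auxiliary fermionic modes $a_{x,\mu'}$ per site, all in the vacuum, and define the Hermitian operators
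\[
\tilde\gamma_{y,\mu}=\sum_{x\le y}\sum_{\mu'}(F_{y-x})_{\mu\mu'}\,a_{x,\mu'}+\text{h.c.}
\]
Then $\ev{\tilde\gamma_i\tilde\gamma_{i'}}=\delta_{ii'}+\Gamma_{ii'}$. Because $\Gamma$ is antisymmetric, $\{\tilde\gamma_i,\tilde\gamma_{i'}\}=2\delta_{ii'}$. The $\tilde\gamma_i$ are thus Majorana operators in the required Gaussian state.

Hermitian linear forms in the auxiliary modes make up a real vector space, with inner product $\frac12\{\cdot,\cdot\}$. Let $\pi_x$ be the orthogonal projection onto the sites $\le x$. We define the memory $\cE_x$ as the span of all $\pi_x\tilde\gamma_{y,\mu}$ with $y>x$.

Write $Q(z)=\sum_lq_lz^l$, with real $q_l$ and $q_0=1$. The identity $QF=B$ gives $\sum_lq_lF_{n-l}=0$ for $n>n_1$. Hence $\sum_lq_l\,\pi_x\tilde\gamma_{y-l,\mu}=0$ for $y>x+n_1$. The sites $x<y\le x+n_1$ therefore suffice to span $\cE_x$, and $\dim\cE_x\le2\nu n_1$. If this dimension is odd, we add to every $\cE_x$ one fixed Majorana operator of an extra vacuum mode. The memory is then a register of dimension $D\le2^{\nu n_1}$.

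Both $\cE_x$ and the $\tilde\gamma_{x,\mu}$ lie in the direct sum of $\cE_{x-1}$ and the $4\nu$ auxiliary Majorana operators of site $x$. They are orthogonal to each other, since $\{\tilde\gamma_{x,\mu},\pi_x\tilde\gamma_{y,\mu'}\}=\{\tilde\gamma_{x,\mu},\tilde\gamma_{y,\mu'}\}=0$ for $y>x$. Their orthogonal complement has dimension $2\nu$ and defines the ancilla.

We thus have an orthogonal change of basis from (old memory, vacuum modes) to (site, new memory, ancilla). It is the same for every $x$, by translation invariance. Changing the sign of one ancilla operator if necessary, we can implement it by a parity-preserving unitary. In the Jordan--Wigner order (earlier sites, site, memory, ancilla), this unitary acts on consecutive qubits, and discarding the ancilla is an ordinary partial trace.

The state is therefore generated by repeating one isometry $\mathbb C^D\to\mathbb C^{2^\nu}\otimes\mathbb C^D\otimes\mathbb C^{2^\nu}$. The vacuum restricted to $\cE_x$ is the stationary boundary state. This is a uniform, locally purified MPS~\cite{FNW}.
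\end{proof}

\section{Error of local observables}

Here we prove Theorems~\ref{thm:upper} and~\ref{thm:probe}. We first control the covariance and then pass to general observables.

\subsection{Accumulation of the compression errors}

Set $\Gamma^*_t=\cM_{j(t)}\Gamma_t$. By Lemma~\ref{lem:mix}, $\Gamma_n^*=\cM^{(n)}\cU_1\Gamma^*_{n-1}$. The evolution is an isometry of $L^2$, and the mixing is a contraction. The projection onto a closed convex subset of a Hilbert space does not expand distances either. For any symbol $\Gamma$, Lemma~\ref{lem:rational} therefore gives
\[
\|\Pi_{j(t)}\Gamma-\Gamma^*_t\|_{L^2}\le\|\Pi_{j(t)}\Gamma-\Pi_{j(t)}\Gamma^*_t\|_{L^2}+\Lambda^{-N}\le\|\Gamma-\Gamma_t^*\|_{L^2}+\Lambda^{-N}.
\]
Every output involves at most $t_N+2\le[2(K+2)\theta]^N$ projections. With the choice $\Lambda=4(K+2)\theta$,
\beq
\|\tilde\Gamma_t-\Gamma^*_t\|_{L^2}\le2^{-N}\qquad\text{for all }t\ge0 .
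\label{eq:L2}
\eeq
This choice fixes $n_1\le CN$, and Lemma~\ref{lem:purif} gives $\ln D\le CN$.

Let $N\ge\ell$, and consider the two-time error
\[
\Xi(s,s')=e^{-ihs}(\tilde\Gamma_t-\Gamma_t)e^{ihs'},\qquad s,s'\ge0 .
\]
We split $\tilde\Gamma_t-\Gamma_t=(\tilde\Gamma_t-\Gamma^*_t)+(\Gamma_t^*-\Gamma_t)$. By~\eqref{eq:L2}, the first part contributes at most $2^{-N}$ to any real-space matrix element. The second part vanishes for $t<t_0$. Otherwise, for $s=s'$, it contributes $\cM_{j(t)}\Gamma_\tau-\Gamma_\tau$ with $\tau=t+s$, to which Lemma~\ref{lem:backflow} applies. For all indices $i,i'$ in a window $X$ of $\ell$ sites we obtain
\beq
|\Xi(s,s')_{ii'}|\le\eta:=C2^{-N}
\label{eq:eta}
\eeq
whenever $s=s'$.

If $h^2$ is a multiple of the identity, there are at most two bands, with opposite energies. For a non-parallel pair, $\omega_as-\omega_bs'=\Delta_{ab}(s+s')/2$. The second part then has the same form as before, with $\tau=t+(s+s')/2\ge t$. In this case~\eqref{eq:eta} holds for all $s,s'\ge0$.

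\subsection{From covariances to observables}

The following interpolation is of the kind used to compare Gaussian states~\cite{Bittel} and Gaussian baths~\cite{Mascherpa}. Let $\Theta$ be the parity automorphism, and define
\[
\partial_iG=\tfrac12\big(\gamma_iG-\Theta(G)\gamma_i\big).
\]
This graded derivation removes $\gamma_i$ from a monomial, with the sign needed to bring it to the left. It satisfies $\partial_i1=0$ and $\|\partial_iG\|\le\|G\|$.

Let $\ev{\cdot}_u$ be the Gaussian state with covariance $\Gamma_t+u(\tilde\Gamma_t-\Gamma_t)$, for $0\le u\le1$. Differentiating the Pfaffian in Wick's theorem gives
\beq
\frac{d}{du}\ev{G}_u=\frac12\sum_{ii'}(\tilde\Gamma_t-\Gamma_t)_{ii'}\ev{\partial_{i'}\partial_iG}_u .
\label{eq:wick}
\eeq
We apply this to a product $G=g_1(s_1)\cdots g_n(s_n)$, where each $g_l$ is an even operator on $X$ with $\|g_l\|\le1$. Suppose that all first and second derivatives of $g_l$ have norm at most $w_l$, and that $w=\sum_lw_l\ge1$. Since $\gamma(s)=e^{As}\gamma$, the chain rule reads
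\[
\partial_i[g(s)]=\sum_{m\in X}(e^{As})_{mi}\,(\partial_mg)(s).
\]
The rows of $e^{As}$ are absolutely summable, so all sums converge.

By the graded Leibniz rule, the two derivatives in~\eqref{eq:wick} act on factors $l$ and $l'$, which may coincide. The sum over $i,i'$ then produces an element of $\Xi(s_l,s_{l'})$ with both indices in $X$. There are $(2\nu\ell)^2$ such elements. If they obey~\eqref{eq:eta}, integration over $u$ gives
\beq
\big|\ev{G}_{\tilde\rho_t}-\ev{G}_{\rho_t}\big|\le\tfrac12(2\nu\ell)^2\eta\,(w^2+w)\le(2\nu\ell)^2\eta\,w^2 .
\label{eq:obs}
\eeq

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Odd observables vanish in both states. For an even $O$ with $\|O\|\le1$, take $G=O(s)$ and $w=1$, which involves only $\Xi(s,s)$. Choose the smallest $N\ge\max(2,\ell)$ with $(2\nu\ell)^2\eta\le\epsilon$. Then $N\le C(\ell+\ln\epsilon^{-1})$, and~\eqref{eq:obs} gives~\eqref{eq:faithful}. The bond and purification dimensions follow from Lemma~\ref{lem:purif}.
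\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:probe}]
In the interaction picture, an even $O$ on $X$ with $\|O\|\le1$ evolves into $\mathcal W^\dagger O(S)\mathcal W$. The unitary $\mathcal W$ is a norm limit of ordered products of the operators $e^{-iV_s\delta s}$, each evolved with $H$ to its time $s$. Since $\partial_i1=0$, such a factor has $w_l\le\|e^{-iV_s\delta s}-1\|\le\|V_s\|\delta s$. In the limit, $w=1+2\int_0^S\|V_s\|ds$. Equation~\eqref{eq:eta} holds for all pairs of times, so~\eqref{eq:obs} gives the claim.
\end{proof}

\section{Entanglement that cannot be discarded}

In this section we prove Theorem~\ref{thm:lower}. We need a quadratic observable that bounds the negativity of an arbitrary state. For Gaussian states, lower bounds in terms of the covariance were obtained in Refs.~\cite{EEZ,MG}. Our argument uses the splitting of a partial transpose into two terms due to Eisler and Zimbor\'as~\cite{EZ}, applied to the observable instead of the state.

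\subsection{A witness for the negativity}

\begin{lemma}\label{lem:witness}
Let $L$ and $R$ be adjacent finite intervals, let $w$ be a real matrix, and let $W=i\sum_{m\in L,\,m'\in R}w_{mm'}\gamma_m\gamma_{m'}$. Every state $\tilde\rho$ on $LR$ satisfies
\beq
E_{\mathcal N}\ge\ev{W}_{\tilde\rho}-\|w\|_2^2-\tfrac12\ln2 .
\label{eq:witness}
\eeq
If $\tilde\rho$ has operator Schmidt rank at most $D$ across the cut, then $E_{\mathcal N}\le\ln D$.
\end{lemma}

\begin{proof}
The singular value decomposition of $w$ gives $W=\sum_l\lambda_lO_l$, with $O_l=i\gamma^L_l\gamma^R_l$ for rotated Majorana operators. In the qubit representation $\gamma^L_l=a_l\otimes1$ and $\gamma_l^R=Z_L\otimes b_l$, where $Z_L$ is the parity of $L$. Thus $O_l=(ia_lZ_L)\otimes b_l$. Each of the families $\{ia_lZ_L\}$, $\{b_l\}$ and $\{b_l^T\}$ consists of anticommuting Hermitian unitaries. The $O_l$ therefore commute with each other, and so do the Hermitian unitaries $O_l'=(ia_lZ_L)\otimes b_l^T$.

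Transposition reverses the order of the $b_l$. A product of $n$ distinct $O_l$ is hence mapped to the same product of the $O_l'$, multiplied by
\[
(-1)^{n(n-1)/2}=\tfrac{1-i}{2}\,i^n+\tfrac{1+i}{2}\,(-i)^n .
\]
Applying this to $e^W=\prod_l(\cosh\lambda_l+O_l\sinh\lambda_l)$ gives
\[
(e^W)^{T_R}=\tfrac{1-i}{2}\prod_l(\cosh\lambda_l+iO'_l\sinh\lambda_l)+\text{h.c.}
\]
Each factor has norm $\sqrt{\cosh2\lambda_l}\le e^{\lambda_l^2}$. By Jensen's inequality, which is where positivity enters,
\[
e^{\ev{W}}\le\tr(\tilde\rho\,e^W)=\tr\big[\tilde\rho^{\,T_R}(e^W)^{T_R}\big]\le\sqrt2\,e^{\|w\|_2^2}\,\|\tilde\rho^{\,T_R}\|_1 .
\]
This proves~\eqref{eq:witness}.

For the second claim, the left factors of $\tilde\rho$ span a space of dimension at most $D$. Auerbach's lemma gives a basis $A_l$ of this space with $\|A_l\|_1=1$ and with dual functionals of norm one. By the Hahn--Banach theorem, these functionals are $\tr(Y_l\,\cdot)$ for some operators with $\|Y_l\|\le1$. Then $\tilde\rho=\sum_lA_l\otimes\tr_L[(Y_l\otimes1)\tilde\rho]$. Every term has trace norm at most one, also after transposition on $R$. Hence $\|\tilde\rho^{\,T_R}\|_1\le D$.
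\end{proof}

\subsection{Correlations across a cut}

Differentiating~\eqref{eq:evol} gives $\partial_k\Gamma_t=-it\sum_{ab}\Delta'_{ab}e^{-it\Delta_{ab}}P_a\Gamma_0P_b+O(1)$. The terms of this sum are mutually orthogonal, and at least one is nonzero by the hypothesis of Theorem~\ref{thm:lower}. Also $\|\partial_k^2\Gamma_t\|\le Ct^2$ for $t\ge1$. Put $m_x=\|(\Gamma_t)_{x,0}\|_2^2=m_{-x}$. Parseval's identity gives, for $t$ larger than a constant $t_*\ge1$,
\[
\sum_xx^2m_x\ge ct^2,\qquad\sum_xx^4m_x\le Ct^4 .
\]
For a large constant $v_0$ and $n=\lceil v_0t\rceil$, the terms with $|x|>n$ contribute at most $Ct^4/n^2\le ct^2/2$ to the first sum.

Let $L$ and $R$ be the intervals of $n$ sites on the two sides of any cut. Each distance $1\le x\le n$ occurs $x$ times in the off-diagonal block $(\Gamma_t)_{LR}$. Therefore
\[
\|(\Gamma_t)_{LR}\|_2^2\ge\sum_{x=1}^nx\,m_x\ge\frac1n\sum_{x=1}^nx^2m_x\ge4c_1t
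\]
for a constant $c_1>0$.

We take the real matrix $w=\frac i2(\Gamma_t)_{LR}$ in Lemma~\ref{lem:witness}. Then $\ev{W}_{\rho_t}=2\|w\|_2^2$ and $\|w\|\le1/2$, so that $\|W\|\le\nu n$. For every state $\tilde\rho$ and every $t\ge t_*$,
\beq
E_{\mathcal N}\ge c_1t-\big|\ev{W}_{\tilde\rho}-\ev{W}_{\rho_t}\big|-\tfrac12\ln2 .
\label{eq:neg}
\eeq

\subsection{Dependence on the block size and on the accuracy}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We choose the time according to which of $\ell$ and $\ln\epsilon^{-1}$ is larger. If the chosen time is below $t_*$, or if $\ell=1$ in the first case, then $\ell+\ln\epsilon^{-1}$ is bounded and the claim follows from $E_{\mathcal N}\ge0$.

Suppose first that $\ell\ge\ln\epsilon^{-1}$, and take $t=\ell/(4v_0)$. Then $2n\le\ell$, so $W$ fits in one window. Faithfulness at $s=0$ bounds the middle term of~\eqref{eq:neg} by $\epsilon\nu\ell$. For $\epsilon\le\epsilon_0:=\min\{1/2,\,c_1/(8v_0\nu)\}$ we get $E_{\mathcal N}\ge c_1\ell/(8v_0)-1$.

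Suppose now that $\ell<\ln\epsilon^{-1}$, and take $t=\kappa\ln\epsilon^{-1}$, with $\kappa$ fixed below. Let $G_x$ be the projector onto the initial state of site $x$. It is an even polynomial in the Majorana operators of that site. The row sums of $|e^{Az}|$ are at most $e^{C|z|}$, so the function
\[
f(z)=\ev{G_x(z)}_{\tilde\rho}-\ev{G_x(z)}_{\rho_t}
\]
is entire, with $|f(z)|\le Ce^{C|z|}$. Faithfulness gives $|f|\le\epsilon$ on $[0,\infty)$.

The two-constants theorem~\cite{Ransford} states that a holomorphic function bounded by $B$ in a domain, and by $\epsilon$ on a part of its boundary, is at most $\epsilon^\alpha B^{1-\alpha}$ at a point from which that part has harmonic measure $\alpha$. We apply it to the disc $|z|<2t$ slit along $[0,2t)$, at the point $-t$. By scale invariance, the harmonic measure $\alpha$ of the slit is an absolute positive constant. Hence
\[
|f(-t)|\le\xi:=C\epsilon^{\alpha}e^{Ct}.
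\]

Let $\rho'$ be the state $\tilde\rho$ evolved backwards for the time $t$. Since $\ev{G_x(-t)}_{\rho_t}=1$, we have shown that $\ev{G_x}_{\rho'}\ge1-\xi$ for every $x$.

Consider two distinct Majorana operators on sites $x$ and $y$, possibly with $x=y$. Put $G=G_xG_y$ and $O=i\gamma_m\gamma_{m'}-\ev{i\gamma_m\gamma_{m'}}_{\rho_0}$. The initial state of each site is pure and has definite parity, so $GOG=0$. Thus $O=(1-G)O+GO(1-G)$. Using $\ev{1-G}_{\rho'}\le2\xi$, $\|O\|\le2$ and the Cauchy--Schwarz inequality, we find $|\ev{O}_{\rho'}|\le4\sqrt{2\xi}$.

The operator $W(t)$ is a sum of bilinears whose coefficients have total modulus at most $Cn^2e^{Ct}$. Consequently
\[
\big|\ev{W}_{\tilde\rho}-\ev{W}_{\rho_t}\big|=\big|\ev{W(t)}_{\rho'}-\ev{W(t)}_{\rho_0}\big|\le Cn^2e^{Ct}\sqrt\xi\le C\epsilon^{\alpha/2}e^{C't},
\]
where $C'$ does not depend on $\kappa$. For $\kappa=\alpha/(2C')$ this is bounded by a constant, and~\eqref{eq:neg} gives $E_{\mathcal N}\ge c_1\kappa\ln\epsilon^{-1}-C$.

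In both cases $E_{\mathcal N}\ge c(\ell+\ln\epsilon^{-1})-C$. The marginal on $LR$ of an MPO with bond dimension $D$ has operator Schmidt rank at most $D$. The last part of Lemma~\ref{lem:witness} then gives the bound on $\ln D$.
\end{proof}

\section{Truncation without positivity}

Quadratic evolution does not increase the degree of a Majorana polynomial, which is also what makes Heisenberg evolution efficient~\cite{Hartmann}. We use this fact to compress the virtual space of $\tilde\rho_t$.

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
The isometry of Lemma~\ref{lem:purif} defines a unital map $\mathbb E$ from operators on (site, memory) to operators on the memory. The expectation value of $O_1\otimes\cdots\otimes O_n$ in $\tilde\rho_t$ is obtained by setting $X_n=1$, iterating $X_{x-1}=\mathbb E(O_x\otimes X_x)$, and evaluating $X_0$ in the stationary state of the memory.

Suppose that the product is a Majorana monomial. The Jordan--Wigner strings of the factors to the right of $x$ are exactly those that turn $O_x\otimes X_x$ into a product of fermionic operators. The map $\mathbb E$ substitutes linear forms and takes a vacuum expectation value, so it does not raise the degree. Hence the degree of $X_x$ is at most the number of Majorana factors to the right of $x$.

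Now insert, after each $\mathbb E$, the projection onto memory monomials of degree at most $2\nu\ell$. It fixes the identity and commutes with the adjoint. The result is therefore a uniform, Hermitian, normalized MPO, with bond dimension at most
\[
\sum_{l\le2\nu\ell}\binom{2\nu n_1}{l}\le(2\nu n_1+1)^{2\nu\ell}.
\]
It agrees with $\tilde\rho_t$ on every even monomial of degree at most $2\nu\ell$, whatever its spatial extent. Both vanish on odd operators.

For an even $O$ on $\ell$ sites, $O(s)$ is an absolutely convergent sum of such monomials, and this sum defines its expectation value in the MPO. The MPO thus inherits~\eqref{eq:faithful} from $\tilde\rho_t$. Since $n_1\le C(\ell+\ln\epsilon^{-1})$, the theorem follows.
\end{proof}

\end{document}
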